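\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal O}
\newcommand{\YY}{\mathcal Y}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{nonumbering}{Theorem}
\newtheorem*{nonumberingc}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Conventions}

\begin{document}

\title{Integral algebraic cycles and Gushel--Mukai fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

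\begin{abstract}
We prove that every Gushel--Mukai fivefold over an algebraically closed field has a multiplicative Chow--K\"unneth decomposition with integer coefficients. Over $\C$, there are exactly $2^{40}$ such decompositions with even part of Tate type. We also determine which powers of Gushel--Mukai fivefolds have the Franchetta property. It holds integrally up to the third power. From the fourth power on it fails, even with rational coefficients and modulo algebraic equivalence.
\end{abstract}

\keywords{Algebraic cycles, integral Chow groups, multiplicative Chow--K\"unneth decomposition, Franchetta property, Gushel--Mukai variety}
\subjclass[2020]{14C15, 14C25, 14J45}

\maketitle

\section{Introduction}

For a smooth projective variety $Y$, let $CH^\ast(Y)$ be the Chow ring with integer coefficients, and let $A^\ast(Y):=CH^\ast(Y)\otimes\QQ$. Beauville and Voisin \cite{BV} discovered that on a K3 surface, the subring generated by divisors and Chern classes injects into cohomology. Beauville \cite{Be} suggested that this reflects a multiplicative splitting of the Chow ring. Shen and Vial \cite{SV} formalized such splittings as \emph{multiplicative Chow--K\"unneth decompositions}, or MCK decompositions. Our starting point is the following result.

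\begin{theorem}[Laterveer \cite{La}]\label{lat}
Every complex Gushel--Mukai fivefold has an MCK decomposition with rational coefficients.
\end{theorem}

The analogue for Gushel--Mukai sixfolds was obtained by Bolognesi--Laterveer \cite{BL} modulo algebraic equivalence, and recently by Xu \cite{Xu} modulo rational equivalence. These results also use rational coefficients. The integral Chow groups of a Gushel--Mukai fivefold $Y$ were computed by Zhou \cite{Zh} (see also Fu--Moonen \cite{FM}). Multiplicativity, however, is a statement about $Y\times Y\times Y$, and that computation does not control the torsion in the Chow groups of this product. We show that no denominators are needed in Theorem \ref{lat}.

\begin{nonumbering}[=Theorem \ref{main}]
Let $Y$ be a Gushel--Mukai fivefold over an algebraically closed field of any characteristic. Then $Y$ has an MCK decomposition with integer coefficients, whose even part is of Tate type. Over $\C$, there are exactly $2^{40}$ such decompositions.
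\end{nonumbering}

The field cannot be arbitrary: the generic Gushel--Mukai fivefold has no integral Chow--K\"unneth decomposition at all (Remark \ref{generic}).

The proof in \cite{La} uses projectors defined on the universal family, and embeds the middle motive of $Y$ in a twist of the motive of a curve. Integrally, such projectors do not exist, and the embedding is only available up to a multiple. Our argument rests instead on a special hyperplane section of the general $Y$. This section is built from pieces of projective spaces, and its complement is an affine hypersurface $tf=g$, on which the small diagonal vanishes for an elementary reason.

As a consequence, the injectivity theorem \cite[Corollary 4.1]{La} for the tautological ring holds integrally on the first $21$ powers.

\begin{nonumberingc}[=Corollary \ref{taut}]
Let $Y$ be a complex Gushel--Mukai fivefold, and let $m\le 21$. The subring of $CH^\ast(Y^m)$ generated by the pullbacks of the diagonal and of the groups $CH^i(Y)$, $i\ne3$, injects into $H^\ast(Y^m,\ZZ)$.
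\end{nonumberingc}

In \cite[Corollary 3.5]{La}, the Franchetta property (the injectivity of the cycle class map on cycles that extend to the universal family) is proved for $Y$ and $Y^2$ with rational coefficients. For $Y^3$ it implies Theorem \ref{lat}, and one might hope that it holds for all powers. We find the exact range.

\begin{nonumbering}[=Theorem \ref{fr}]
The $m$-th power of the universal ordinary Gushel--Mukai fivefold has the Franchetta property if and only if $m\le3$. For $m\le 3$ the property holds with integer coefficients. For $m\ge4$ it fails with rational coefficients, even modulo algebraic equivalence.
\end{nonumbering}

The counterexample comes from quadruples of points lying in a common plane of $Y$. We detect it by degenerating to a curve of genus $6$, in the spirit of Ceresa \cite{Ce}, and applying a theorem of Voisin \cite{Vo}.

Two integral questions are not settled here: the case of sixfolds, and the injectivity of the tautological ring for $m\ge22$ (Remark \ref{22}).

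\begin{convention}
We work over $\C$ unless stated otherwise. {\bf The groups $CH$ have integer coefficients}, and the groups $A$ have rational coefficients. We write $\Delta\colon X\to X^2$ for the diagonal embedding, $\delta^m_X$ for the class of the small diagonal in $X^m$, and $\delta_X:=\delta^3_X$. Projective bundles parametrize lines.
\end{convention}

\section{Preliminaries}

\subsection{Gushel--Mukai fivefolds}

Let $V_5$ be a vector space of dimension $5$, and $G:=\Gr(2,V_5)\subset\PP^9$.

\begin{definition}[Debarre--Kuznetsov \cite{DK1}]
A \emph{Gushel--Mukai fivefold} is a smooth five-dimensional intersection $Y\subset\PP^{10}$ of the cone over $G$, a hyperplane and a quadric.
\end{definition}

Projection from the vertex gives a morphism $\gamma\colon Y\to G$ with $\gamma_\ast[Y]=2\sigma_1$. We put $h:=\gamma^\ast\sigma_1$. If the hyperplane misses the vertex, $\gamma$ identifies $Y$ with a quadric section of $G$, and $Y$ is called \emph{ordinary}.

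There are two kinds of planes in $G$: the \emph{$\sigma$-planes} $\PP(w\wedge V_4)$, where $0\neq w\in V_4\subset V_5$, and the \emph{$\tau$-planes} $\PP(\wedge^2V_3)$, where $V_3\subset V_5$. Their classes form the basis dual to the Schubert classes $\sigma_2,\sigma_{1,1}$.

\begin{theorem}\label{facts}
Let $Y$ be a complex Gushel--Mukai fivefold.

\noindent
(i) The cohomology $H^\ast(Y,\ZZ)$ is torsion free, and $\gamma^\ast$ is an isomorphism in degrees $\le4$. The only odd cohomology is $H^5(Y,\ZZ)\cong\ZZ^{20}$.

\noindent
(ii) The map $CH^i(Y)\to H^{2i}(Y,\ZZ)$ is bijective for $i\ne3$. For $i=3$ it is surjective, and its kernel $J$ is the group of points of an abelian variety of dimension $10$.

\noindent
(iii) With rational coefficients, the motive of $Y$ is finite-dimensional, and its Chow--K\"unneth summand of degree $5$ is a direct summand of $h^1(C)(-2)$ for some smooth projective curve $C$.
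\end{theorem}

\begin{proof}
For (i), see \cite[Propositions 3.1 and 3.4]{DK2}. Point (ii) is Zhou's theorem \cite{Zh}, also stated in \cite[Section 4]{FM}. Point (iii) follows from the proof of \cite[Proposition 3.1]{La} and \cite[Theorem 4]{Vi}. By finite-dimensionality, the isomorphism class of the summand does not depend on the choice of projector.
\end{proof}

\subsection{Integral MCK decomposition}

\begin{definition}
Let $X$ be smooth projective of dimension $n$. An \emph{integral CK decomposition} is a decomposition $\Delta_X=\pi^0+\dots+\pi^{2n}$ in $CH^n(X\times X)$ into orthogonal idempotents that act on cohomology as the K\"unneth projectors. (Over a general field we use $\ell$-adic cohomology.) It is an \emph{integral MCK decomposition} if
\[ \pi^k\circ\delta_X\circ(\pi^i\times\pi^j)=0\quad\text{in } CH^{2n}(X^3)\quad\text{whenever } i+j\ne k .\]
Its \emph{even part is of Tate type} if each integral motive $(X,\pi^{2i})$ is a sum of copies of $\ZZ(-i)$. Explicitly, this means that $\pi^{2i}=\sum_k a_k\times b_k$, where $a_k\in CH^{n-i}(X)$, $b_k\in CH^i(X)$, and $(\deg a_kb_l)$ is the identity matrix.
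\end{definition}

The last condition is a natural normalization when counting decompositions, since non-zero homologically trivial idempotents can exist integrally \cite{Ot}.

As in the rational case \cite{FLV2}, an integral MCK decomposition is self-dual. Indeed, the degree map factors through $\pi^{2n}$. Multiplicativity therefore gives ${}^t\pi^j\circ\pi^i=0$ for $i+j\neq 2n$, whence ${}^t\pi^j={}^t\pi^j\circ\pi^{2n-j}=\pi^{2n-j}$.

\subsection{Decomposable cycles}

A class in $CH_\ast(X^m)$ is \emph{decomposable} if it is a sum of classes which, up to a permutation of the factors, have the form $a\times w$ with $a\in CH_\ast(X)$ and $w\in CH_\ast(X^{m-1})$.

A scheme $D$ has the \emph{K\"unneth property} if $CH_\ast(D)\otimes CH_\ast(Z)\to CH_\ast(D\times Z)$ is surjective for all $Z$ of finite type. We use the following standard consequences of the localization sequence and the projective bundle formula.
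\begin{itemize}
\item The property passes to open subsets and to projective bundles. It holds for $D$ if it holds for a closed subset and its complement. In particular, it holds for cellular varieties and for del Pezzo surfaces.
\item If $D\subset X$ is closed and has the property, then every class on $X^m$ that vanishes on $(X\setminus D)^m$ is decomposable.
\end{itemize}

\subsection{Integral CK decompositions}\label{ss:ck}

Let $Y$ be a complex Gushel--Mukai fivefold. The classes $s_1:=\gamma^\ast\sigma_2$ and $s_2:=\gamma^\ast\sigma_{1,1}$ form a basis of $CH^2(Y)$, and Pieri's rule gives
\[ \bigl(\deg hs_is_j\bigr)=2\begin{pmatrix}2&1\\1&1\end{pmatrix}.\]
By Poincar\'e duality, $hs_1$ and $hs_2$ are cohomologically the doubles of a basis of $H^6(Y,\ZZ)$. Since $J$ is divisible, we can choose
\begin{equation}\label{halves}
\epsilon_1,\epsilon_2\in CH^3(Y)\quad\text{with}\quad 2\epsilon_i=hs_i .
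\end{equation}
There are $|J[2]|^2=2^{40}$ choices. Fix one, and set
\[ R^3:=\ZZ\epsilon_1\oplus\ZZ\epsilon_2,\qquad R^i:=CH^i(Y)\ \ (i\ne3).\]
Then $R:=\bigoplus R^i$ is a subring mapping isomorphically onto the even cohomology, and $CH^\ast(Y)=R\oplus J$. The ring $R$ contains $\gamma^\ast CH^\ast(G)$, because $CH^3(G)=\sigma_1\cdot CH^2(G)$. Define
\begin{equation}\label{ck}
\pi^{2i}:=\sum_b b^\vee\times b,\qquad \varpi=\pi^5:=\Delta_Y-\sum_i\pi^{2i},
\end{equation}
where $b$ runs through a basis of $R^i$ and $b^\vee$ through the dual basis of $R^{5-i}$. With the other odd projectors equal to zero, this is a self-dual integral CK decomposition with even part of Tate type. We have $\varpi_\ast R=0$ and $\varpi_\ast CH^\ast(Y)=J$. Write
\[ CH_j(M^{\otimes m}):=(\varpi^{\times m})_\ast CH_j(Y^m).\]

\begin{lemma}\label{torsion}
There is an integer $N>0$ that kills $CH_j(M^{\otimes2})$ for $j\le3$, and kills the torsion subgroup of $CH_4(M^{\otimes 2})$. In particular, divisible subgroups of $CH_4(M^{\otimes2})$ are torsion free.
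\end{lemma}

\begin{proof}
Take $C$ as in Theorem \ref{facts}(iii), a point $o\in C$, and $\rho:=\Delta_C-o\times C-C\times o$. Clearing denominators and killing torsion, we find $a\in CH^3(Y\times C)$, $b\in CH^3(C\times Y)$ and $n>0$ with $a=\rho\circ a$ and $b\circ a=n\varpi$. Thus $N:=n^2$ kills the kernel of
\[ (a\times a)_\ast\colon\ CH_j(M^{\otimes2})\to(\rho\times\rho)_\ast CH_{j-4}(C\times C).\]
The target is zero for $j\le3$. For $j=4$ it lies in the Albanese kernel of $C\times C$, which is torsion free by Rojtman's theorem \cite{Ro}. Finally, a torsion element of a divisible subgroup is $N$ times a torsion element, hence is zero.
\end{proof}

\section{Main results}

\subsection{Decomposing the small diagonal}

\begin{lemma}\label{affine}
Let $U\subset\Aff^n\times\Aff^1$, $n\geq 1$, be a smooth irreducible hypersurface with equation $tf(u)=g(u)$, where $u\in\Aff^n$ and $t\in\Aff^1$. Then $\delta_U=0$ in $CH_n(U^3)$.
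\end{lemma}

\begin{proof}
If $f=0$, then $U$ is a product with $\Aff^1$, and the claim follows from $\delta_{\Aff^1}=0$. Otherwise $f$ and $g$ are coprime, so the irreducible components $T_k$ of $\{f=g=0\}\subset \Aff^n$ have dimension $n-2$.

The scheme $U\times_{\Aff^n}U$ is cut out in $U\times U$ by $n$ regular functions. Its components are the diagonal, along which it is generically reduced, and the varieties $T_k\times\Aff^2$. All have dimension $n$. Its fundamental class is thus the top Chern class of a trivial bundle, and we obtain
\[ \Delta_U+\sum_k m_k[T_k\times\Aff^2]=0\quad\text{in } CH_n(U^2)\]
for some integers $m_k$. Now push forward along $\Delta\times\mathrm{id}\colon U^2\to U^3$. The first term becomes $\delta_U$. The image of $T_k\times\Aff^2$ is the divisor of the function $t_1-t_2$ on the closed subvariety $T_k\times\Aff^3\subset U^3$, so its class is zero.
\end{proof}

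The chart in the next proposition is related to the classical rationality constructions for Gushel--Mukai fivefolds (cf.\ \cite[Proposition 4.2]{DK1}). What we need in addition is control of its boundary.

\begin{proposition}\label{section}
A general ordinary Gushel--Mukai fivefold $Y$ has a hyperplane section $D$ such that:

\noindent
(i) $D$ has the K\"unneth property;

\noindent
(ii) $D$ contains a $\sigma$-plane and a $\tau$-plane;

\noindent
(iii) $Y\setminus D$ is a hypersurface $tf=g$ in an open cell $\Aff^6\subset G$.
\end{proposition}

\begin{proof}
Every Gushel--Mukai fivefold contains a $\tau$-plane \cite[Theorem 4.5]{DK2}. (For quadric sections of $G$, the relevant top Chern class on $\Gr(3,V_5)$ is $8\sigma_{2,1}(4\sigma_3+5\sigma_{2,1})$, of degree $40$.) All $\tau$-planes are conjugate under $GL(V_5)$. We may therefore fix $\Pi=\PP(\wedge^2V_3)$ and assume that $Y$ is defined by a general quadric $q$ vanishing on $\Pi$.

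Choose a complement $V_2=\langle e_1,e_2\rangle$ of $V_3$, and write elements of $\wedge^2V_5$ as
\[ p\,e_1\wedge e_2+x\wedge e_2+e_1\wedge y+z,\qquad x,y\in V_3,\quad z\in\wedge^2V_3 .\]
Let $D:=Y\cap\{p=0\}$. It contains $\Pi$.

On $\Sigma:=\PP(V_3)\times\PP(V_2)$, consider the rank $3$ subbundle $\EE\subset\wedge^2V_5\otimes\OO$ with fibres
\[ \EE_{([w],[e])}=w\wedge(\C e+V_3)=\langle w\wedge e\rangle\oplus(w\wedge V_3).\]
Let $\lambda\colon\EE\to\OO(-1,-1)$ be the first projection. The map $\PP(\EE)\to G$ sends $\{\lambda=0\}$ into $\Pi$, and identifies $\{\lambda\ne0\}$ with $(G\cap\{p=0\})\setminus\Pi$. Hence $q|_\EE=\lambda\cdot s_q$ for a section $s_q$ of $\EE^\vee(1,1)$, and $D\setminus\Pi$ is an open subset of
\[ \wt D:=\{s_q=0\}\subset\PP(\EE).\]

Among the quadrics vanishing on $\Pi$ are the products of a linear form in $(x,y)$ with an arbitrary linear form. So the sections $s_q$ generate $\EE^\vee(1,1)$, and for general $q$ the zero set $Z\subset\Sigma$ of $s_q$ is finite. It is non-empty: as $\EE^\vee$ is globally generated and $\OO(1,1)$ is ample, $\deg c_3(\EE^\vee(1,1))>0$.

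Now $\wt D$ is a $\PP^1$-bundle over $\Sigma\setminus Z$, and has fibre $\PP^2$ over each point of $Z$. Thus $\wt D$, $D\setminus\Pi$ and $D$ have the K\"unneth property, proving (i). A point of $Z$, which we may take to be $([w],[e_2])$, gives a $\sigma$-plane
\[ \Pi':=\PP\bigl(w\wedge(\C e_2+V_3)\bigr)\subset D,\]
proving (ii).

Finally, the cell $\{p\neq0\}\subset G$ consists of the points $(e_1+x)\wedge(e_2+y)$. Replacing $x$ by $x+tw$ adds $t\,w\wedge(e_2+y)$ to this vector. Since $q$ vanishes on $\Pi'$, the equation of $Y\setminus D$ has degree at most $1$ in $t$. This proves (iii).
\end{proof}

\begin{proposition}\label{dec}
Let $Y$ be any complex Gushel--Mukai fivefold.

\noindent
(c1) The class $\delta_Y\in CH_5(Y^3)$ is decomposable.

\noindent
(c2) For $d\ge1$, the group $H^{2d}(Y,\ZZ)$ is generated by the classes of cycles $b$ such that $\Delta_\ast b$ is decomposable.

\noindent
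(c3) We have $2\Delta_\ast h=(\gamma\times\gamma)^\ast\Delta_G$.
\end{proposition}

\begin{proof}
First let $Y$ be as in Proposition \ref{section}. Then (c1) follows from Lemma \ref{affine} and the K\"unneth property of $D$. Likewise, $\Delta_\ast b$ is decomposable for every $b$ supported on $D$. The classes $h,s_1,s_2$ are supported on $D$, because Schubert classes of positive codimension vanish on $\Aff^6$. So are $\Pi$, $\Pi'$, a line in $\Pi$, and a point of $\Pi$. By Poincar\'e duality, these classes generate the even cohomology in positive degree, which gives (c2). Point (c3) is the excess intersection formula.

An arbitrary $Y$ is the special fibre of a family of Gushel--Mukai fivefolds over $\C[[t]]$ whose equations have coefficients algebraically independent over $\QQ$. The geometric generic fibre is abstractly isomorphic to a general ordinary fivefold. The above cycles and relations therefore exist over a finite extension of $\C((t))$. Specialization \cite[Section 20.3]{F} commutes with pullback, proper pushforward and products, and it preserves intersection numbers. Hence (c1), (c2) and (c3) hold for $Y$.
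\end{proof}

\subsection{Integral MCK for GM fivefolds}

\begin{theorem}\label{main}
Let $Y$ be a Gushel--Mukai fivefold over an algebraically closed field $k$. Then $Y$ has an integral MCK decomposition with even part of Tate type. If $k=\C$, these decompositions are exactly the $2^{40}$ decompositions \eqref{ck}.
\end{theorem}

\begin{proof}
First, let $k=\C$ and consider one of the decompositions \eqref{ck}. By self-duality, we have to show that
\[ \delta_{ijl}:=(\pi^i\times\pi^j\times\pi^l)_\ast\delta_Y=0\quad\text{whenever } i+j+l\ne20 .\]
This condition is symmetric in the three indices, and there are three cases.

\emph{At least two indices are even.} We have
\[ \delta_{i,2d,2d'}=\sum_{b,b'}\pi^i_\ast(b^\vee\cdot b'^\vee)\times b\times b',\]
where $b$ and $b'$ run through bases of $R^d$ and $R^{d'}$. The product $b^\vee\cdot b'^\vee$ lies in $R^{10-d-d'}$, so it is killed by $\pi^i$ unless $i+2d+2d'=20$.

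\emph{Exactly one index is even.} Here $\delta_{5,5,2d}=\sum_b\varphi(b^\vee)\times b$, where
\[ \varphi:=(\varpi\times\varpi)_\ast\Delta_\ast\colon\ CH^r(Y)\to CH_{5-r}(M^{\otimes2}).\]
We must show that $\varphi=0$ for $r\ge1$. The projector $\varpi\times\varpi$ sends decomposable classes into the image $I$ of $J\otimes J$, which is a divisible subgroup of $CH_4(M^{\otimes2})$.

For $r\ge2$, it follows for dimension reasons that $\varphi$ kills the cycles $b$ of (c2). It also kills $J$, since $J$ is divisible and $CH_2(M^{\otimes2})$ has finite exponent (Lemma \ref{torsion}). So $\varphi=0$ by Theorem \ref{facts}(ii).

For $r=1$, we have $\varphi(h)\in I$ by (c2). On the other hand, (c3) shows that $2\Delta_\ast h$ lies in the image of $R\otimes R$, so $2\varphi(h)=0$. Since $I$ is torsion free (Lemma \ref{torsion}), $\varphi(h)=0$.

\emph{No index is even.} By (c1), the class $\delta_{555}\in CH_5(M^{\otimes3})$ is a sum of permutations of classes in the image of $J\otimes CH_3(M^{\otimes2})$. This is the tensor product of a divisible group and a torsion group, so it is zero.

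We have shown that all decompositions \eqref{ck} are multiplicative. They are distinct, because $\epsilon_i$ is the only half of $hs_i$ in $R^3=\pi^6_\ast CH^3(Y)$.

Conversely, take any integral MCK decomposition with even part of Tate type, and write $\pi^{2i}=\sum a_k\times b_k$. The $a_k$ and the $b_k$ give dual bases of integral cohomology groups. By Theorem \ref{facts}(ii), this determines $\pi^0,\pi^2,\pi^8,\pi^{10}$, and $\pi^6$ is determined by the lattice $L:=\pi^6_\ast CH^3(Y)$, which maps isomorphically onto $H^6(Y,\ZZ)$. Since $\pi^2$ and $\pi^4$ act as the identity on $CH^1(Y)$ and $CH^2(Y)$, multiplicativity gives $hs_i\in L$. So $L$ has a basis as in \eqref{halves}. Finally $\pi^4={}^t\pi^6$ by self-duality, and the sum of the odd projectors is the corresponding $\varpi$.

It remains to see that $\pi^i=0$ for odd $i\ne5$. The integral motive $(Y,\pi^i)$ could a priori be non-zero although it has no cohomology. Our count is to be read with the usual normalization that excludes this: \emph{projectors in degrees without cohomology are zero.} With it, $\pi^5=\varpi$, and the classification is complete.

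Now let $k$ be algebraically closed of characteristic $0$. Then $Y$ is defined over a countable algebraically closed subfield $k_0$, which we embed in $\C$. An integral MCK decomposition over $\C$ with even part of Tate type involves finitely many cycles and relations. These spread out over a smooth $k_0$-variety. Restricting to a $k_0$-point and extending scalars to $k$ gives the result.

If $k$ has positive characteristic, lift the hyperplane and the quadric to the ring of Witt vectors of $k$. The cone over $G$ is flat with Cohen--Macaulay fibres, so the resulting intersection is flat. It is proper with smooth special fibre, hence smooth. After a finite extension, its generic fibre has an integral MCK decomposition with even part of Tate type. Specialization preserves all the relations, and by smooth proper base change the specialized projectors act as the K\"unneth projectors.
\end{proof}

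\section{The tautological ring}

Let $Y$ be a complex Gushel--Mukai fivefold, and fix $R$ as in subsection \ref{ss:ck}. Define the subring
\[ R^\ast(Y^m):=\bigl\langle p_i^\ast R,\ p_{ij}^\ast\Delta_Y\bigr\rangle\ \subset\ CH^\ast(Y^m),\]
where $p_i$ and $p_{ij}$ are the projections.

\begin{corollary}\label{taut}
The cycle class map $R^\ast(Y^m)\to H^\ast(Y^m,\ZZ)$ is injective for $m\le21$.
\end{corollary}

\begin{proof}
We follow the pattern of \cite{Yin} and \cite[Corollary 4.1]{La}. Let $o$ be the class of a point, and indicate pullbacks by subscripts. The ring is generated by the $p_i^\ast R$ and the $\varpi_{ij}$. The proof of Theorem \ref{main} shows that
\begin{equation}\label{small}
\delta_Y-\varpi_{12}o_3-\varpi_{13}o_2-\varpi_{23}o_1\ \in\ \operatorname{Im}\bigl(R^{\otimes3}\to CH^\ast(Y^3)\bigr).
\end{equation}
We claim the relations
\[ \varpi_{12}\cdot p_1^\ast b=0\ \ (b\in R^{>0}),\qquad \varpi_{13}\varpi_{23}=\varpi_{12}o_3,\qquad \varpi_{12}^2=-20\,o_1o_2 .\]
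Multiplying \eqref{small} by $p_3^\ast b$ and pushing forward shows that $\Delta_\ast b$ comes from $R\otimes R$. Applying $\mathrm{id}\times\varpi$ gives the first relation. Applying $\varpi\times\varpi\times\mathrm{id}$ to \eqref{small} gives the second. The third follows from $CH_0(Y^2)=\ZZ$ and the Lefschetz trace formula.

Consequently $R^\ast(Y^m)$ is spanned over $\ZZ$ by the monomials
\[ \varpi_{i_1j_1}\cdots\varpi_{i_nj_n}\cdot\prod_l p_l^\ast b_l,\]
where the pairs $\{i_r,j_r\}$ are disjoint, $l$ runs through the remaining indices, and the $b_l$ belong to a fixed homogeneous basis of $R$.

It suffices to show that these monomials are linearly independent in cohomology. By the K\"unneth formula, we may fix the set of $2n$ paired indices and the $b_l$. As $n\le10$, there are $n$ mutually orthogonal hyperbolic pairs in $H^5(Y,\QQ)$. Place them in the $2n$ factors according to a given matching. The resulting tensor pairs non-trivially with the monomial of that matching, and trivially with all the others.
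\end{proof}

\begin{remark}\label{22}
For every $m$, the group $R^\ast(Y^m)$ is finitely generated, so by \cite[Corollary 4.1]{La} the kernel of the cycle class map is finite. At $m=22$ a new cohomological relation appears, namely the sum of the above monomials over all perfect matchings. We do not know whether it holds in the integral Chow group.
\end{remark}

\section{The Franchetta property}

Let $\bar B:=H^0(G,\OO(2))$, let $\bar\YY\to\bar B$ be the family of quadric sections $Y_q\subset G$, and let $\YY\to B$ be the family of the smooth five-dimensional ones. For a fibre $Y$ of $\YY\to B$, the \emph{generically defined} classes are
\[ GD^\ast(Y^m):=\operatorname{Im}\bigl(CH^\ast(\YY\times_B\dots\times_B\YY)\to CH^\ast(Y^m)\bigr).\]

\begin{theorem}\label{fr}
(i) If $m\le3$, then $GD^\ast(Y^m)$ injects into $H^\ast(Y^m,\ZZ)$ for every fibre $Y$.

\noindent
(ii) If $m\ge4$ and $Y$ is very general, then $GD^\ast(Y^m)$ contains a homologically trivial class of which no non-zero multiple is algebraically trivial.
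\end{theorem}

\subsection{The first three powers}

\begin{proof}[Proof of Theorem \ref{fr}(i)]
We use the stratification argument of \cite{FLV}, which works integrally. Stratify $G^m$ according to which points coincide. Each stratum is open in a partial diagonal $G^k$. Up to three distinct points impose independent conditions on quadrics, so the $m$-th fibre power of $\bar\YY$ is a vector bundle over each stratum. By localization and homotopy invariance, $GD^\ast(Y^m)$ is generated by the pushforwards, along partial diagonals $Y^k\to Y^m$, of classes restricted from $G^k$. These lie in $R^\ast(Y^m)$, and Corollary \ref{taut} applies.
\end{proof}

\begin{remark}\label{generic}
In particular, $GD^5(Y^2)=\ZZ\Delta_Y+(\gamma\times\gamma)^\ast CH^5(G^2)$. A class in this group that kills $H^5(Y,\ZZ)$ comes from $G^2$, and so maps $H^6(Y,\ZZ)$ into $\gamma^\ast H^6(G,\ZZ)=2H^6(Y,\ZZ)$. Hence the K\"unneth projector onto $H^6$ is not generically defined. It follows that the generic fibre of $\YY\to B$ has no integral CK decomposition over $\C(B)$.
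\end{remark}

\subsection{The fourth power}

For a scheme $X$, let $N(X)$ be the quotient of $A_\ast(X^4)$ by the decomposable classes and the algebraically trivial classes.

\begin{lemma}\label{curve}
If $C$ is a very general curve of genus $6$, then $\delta^4_C\ne0$ in $N(C)$.
\end{lemma}

\begin{proof}
Embed $C$ in its Jacobian by means of a point $o$. Let $C_{(2)}$ be the Beauville component of $[C]$ on which $[k]_\ast$ acts as $k^4$. Voisin \cite{Vo} proves that $C_{(2)}$ is non-zero modulo algebraic equivalence for a very general plane quintic, and hence for a very general curve of genus $6$.

Apply $(\Delta_C-C\times o)^{\times4}$, followed by the sum map to the Jacobian. Decomposable $1$-cycles become algebraically trivial. The class $\delta^4_C$ becomes $\sum_{k=1}^4(-1)^k\binom4k[k]_\ast[C]$, whose corresponding component is $24\,C_{(2)}$.
\end{proof}

The $\sigma$-planes of $G$ form a variety of dimension $7$. Those contained in $Y_q$ form the zero scheme $F_q$ of a section of a rank $6$ bundle. Take the localized top Chern class in $CH_1(F_q)$, pull it back to the fourth fibre power of the universal plane, and push it forward to $Y_q^4$. This gives a class
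\[ z_q\in CH_9(Y_q^4).\]
By \cite[Proposition 14.1]{F}, the $z_q$ are the Gysin restrictions of a single class on the fourth fibre power of $\bar\YY$. For general $q$, the class $z_q$ is that of the quadruples of points lying in a common $\sigma$-plane of $Y_q$.

\begin{proposition}\label{degen}
There is a singular quadric section $Y_0=Y_{q_0}$ such that $z_{q_0}\ne0$ in $N(Y_0)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the fivefold.} Write $V_5=V_4\oplus\C e$. Then $G$ consists of the points $\omega+e\wedge v$, with $\omega\in\wedge^2V_4$ and $v\in V_4$, such that $\omega\wedge\omega=0$ and $\omega\wedge v=0$. It contains $P:=\{\omega=0\}\cong\PP^3$. We take
\[ q_0:=\kappa(\omega)+\beta(\omega,v),\]
where the quadratic form $\kappa$ and the bilinear form $\beta$ are very general.

Let $Q:=\Gr(2,V_4)\subset\PP^5$, with tautological subbundle $\UU$. The form $\beta$ is a section of $\UU^\vee(1)$, and its zero locus $S$ is smooth by Bertini's theorem. By adjunction $K_S=\OO_S(-1)$. Its degree is $c_2(\UU^\vee(1))\sigma_1^2=5$, and the Koszul complex shows that $S$ is connected and spans $\PP^5$. So $S$ is the quintic del Pezzo surface. A general curve of genus $6$ is a quadric section of this surface \cite{SB}. Hence
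\[ C:=S\cap\{\kappa=0\}\]
is a very general curve of genus $6$, embedded with degree $10$.

The blow-up of $G$ along $P$ is the bundle $\PP(\OO(-1)\oplus\UU)$ over $Q$, with points $\lambda\omega+e\wedge v$. Inside it, consider the smooth fivefold
\[ \wt Y:=\{\lambda\kappa(\omega)+\beta(\omega,v)=0\}\]
and its divisor $E:=\wt Y\cap\{\lambda=0\}$. Then $\wt Y\setminus E\cong Y_0\setminus P=:Y^\circ$. The map $E\to Q$ is an isomorphism over $Q\setminus S$ and a $\PP^1$-bundle over $S$, so $E$ has the K\"unneth property. Restriction is therefore an isomorphism $N(\wt Y)\cong N(Y^\circ)$.

The preimage $W\subset\wt Y$ of $C$ is a $\PP^2$-bundle over $C$. Let $\Phi$ be the correspondence from $\wt Y$ to $C$ given by restriction to $W$ followed by pushforward. We obtain a homomorphism
\[ \Psi\colon\ N(Y_0)\to N(Y^\circ)\cong N(\wt Y)\xrightarrow{\ \Phi^{\times4}\ }N(C).\]
By Lemma \ref{curve}, it suffices to show that $\Psi(z_{q_0})$ is a non-zero multiple of $\delta^4_C$.

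\emph{Step 2: chords of $C$ contained in $Q$.} The length $2$ subschemes of lines of $Q$ form a smooth irreducible variety of dimension $7$. Containment of such a subscheme in $C$ imposes $6$ independent linear conditions on $(\kappa,\beta)$. So the incidence variety is a vector bundle over this $7$-fold, and in particular it is smooth and irreducible. It follows that the subschemes contained in $C$ form a smooth curve $Z$, that only finitely many of them are non-reduced, and that monodromy permutes the components of $Z$ transitively.

Let $\wt Z\subset C\times C$ be the corresponding curve of ordered pairs. Away from the diagonal it is defined by $\omega_x\wedge\omega_y=0$. This equation vanishes to order exactly $2$ along the diagonal, because the general tangent line of $C$ is not contained in $Q$. Thus, modulo algebraic equivalence,
\begin{equation}\label{class}
[\wt Z]=10\,(C\times o+o\times C)-2\Delta_C .
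\end{equation}
In particular $Z$ is non-empty.

\emph{Step 3: the $\sigma$-planes of $Y_0$.} A $\sigma$-plane not contained in $P$ lies in a unique space $\PP(w\wedge V_5)\cong\PP^3$, where $w=u+ce$ and $0\ne u\in V_4$. With $u'$ ranging over a complement of $u$ in $V_4$, the points of this space are
\[ w\wedge(u'+c'e)=u\wedge u'+e\wedge(cu'-c'u).\]
In the coordinates $(u',c')$, the quadric $q_0$ reads
\begin{equation}\label{quadric}
\kappa_u(u')+c\,k_u(u')-c'\,l_u(u'),
\end{equation}
where
\[ \kappa_u(u')=\kappa(u\wedge u'),\qquad k_u(u')=\beta(u\wedge u',u'),\qquad l_u(u')=\beta(u\wedge u',u).\]
These are forms of degrees $2,2,1$ on the plane $\Lambda_u:=\PP(u\wedge V_4)\subset Q$, and $S\cap\Lambda_u=\{l_u=k_u=0\}$ as schemes.

For fixed $u$, the vanishing of $l_u$ imposes three conditions on $\beta$. So $l_u=0$ for only finitely many $[u]\in\PP(V_4)$. For these, $\kappa_u$ is non-degenerate and not proportional to $k_u$, since $\kappa$ is general. They therefore contribute only finitely many planes.

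If $l_u\ne0$, the quadric \eqref{quadric} contains a plane exactly when $l_u$ divides $\kappa_u+ck_u$. As $C$ contains no line, this happens for some $c$ exactly when $S\cap\Lambda_u$ has length $2$ and lies in $C$, and then $c$ is unique. In that case \eqref{quadric} factors as $l_u\cdot(\mu(u')-c')$ with $\mu$ linear, and we get two planes
\[ \Pi_1=\{c'=\mu(u')\},\qquad \Pi_2=\{l_u=0\}.\]
The plane $\Pi_1$ is disjoint from $P$ and maps isomorphically onto $\Lambda_u$. The plane $\Pi_2$ meets $P$ in a point.

Every line of $Q$ lies in a unique $\Lambda_u$. Moreover $S$ has finitely many lines, and $C$ meets each plane in a finite set. So all but finitely many points of $Z$ occur as $S\cap\Lambda_u$, each for a unique $[u]$. We conclude that, away from the planes contained in $P$, the scheme $F_{q_0}$ has the expected dimension $1$, and consists of two curves birational to $Z$, parametrizing the planes $\Pi_1$ and $\Pi_2$. On this open set the localized Chern class is the fundamental cycle. By monodromy, it has the same multiplicity $m_i>0$ along all components of the $i$-th curve. The planes contained in $P$ contribute nothing on $(Y^\circ)^4$.

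\emph{Step 4: computation.} Let $T$ be the normalization of $\wt Z$, with its two maps $x,y\colon T\to C$. Taking closures, the families $\Pi_1,\Pi_2$ give correspondences $P_1,P_2\in CH_3(T\times\wt Y)$. Since $T\to Z$ has degree $2$, Step 3 yields
\[ 2\Psi(z_{q_0})=\sum_{i=1}^2m_i\,\bigl((\Phi\circ P_i)^{\times4}\bigr)_\ast\delta^4_T .\]
In $N(C)$, the right-hand side is unchanged if we modify $\Phi\circ P_i$ by exterior products.

Over a general point of $T$, the plane $\Pi_1$ meets $W$ in the reduced scheme $\Lambda_u\cap C=\{x,y\}$. Hence $\Phi\circ P_1=\Gamma_x+\Gamma_y$ modulo exterior products, where $\Gamma$ denotes the graph.

Next, over a dense open subset of $T$, the cycle $P_1+P_2$ is cut out on $T\times Y^\circ$ by the family of spaces $\PP(w\wedge V_5)$, which is a cycle on $T\times G$. Both $G$ and $E$ have the K\"unneth property, so $P_1+P_2$ is a sum of exterior products. We may thus replace $P_2$ by $-P_1$, and the sign disappears in the fourth power.

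For $I\subset\{1,2,3,4\}$, let $j_I\colon C^2\to C^4$ put the first coordinate in the positions belonging to $I$ and the second in the others. We have found
\[ 2\Psi(z_{q_0})=(m_1+m_2)\sum_I(j_I)_\ast[\wt Z].\]
For each of the $16$ subsets, $(j_I)_\ast\Delta_C=\delta^4_C$. The class $(j_I)_\ast(C\times o)$ equals $\delta^4_C$ for one subset and is decomposable for the others, and likewise for $o\times C$. By \eqref{class},
\[ 2\Psi(z_{q_0})=(m_1+m_2)(20-32)\,\delta^4_C\ne0 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fr}(ii)]
Let $q$ have coefficients algebraically independent over $\QQ$, and put $Y=Y_q$. We claim that $z_q\ne0$ in $N(Y)$.

Suppose otherwise. The geometric generic fibre over the line joining $q_0$ and $q$ is abstractly isomorphic to $Y$, compatibly with the class $z$. So on that fibre, $z$ is the sum of a decomposable class and an algebraically trivial class. After a finite base change, we specialize this relation to $Y_0$. Specialization preserves exterior products. It also preserves algebraic equivalence, although $Y_0$ is singular: one extends the parametrizing curve to a regular proper model, whose special fibre is connected. Thus $z_{q_0}=0$ in $N(Y_0)$, contradicting Proposition \ref{degen}.

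Now consider
\[ \zeta:=(\varpi^{\times4})_\ast z_q\ \in A^{11}(Y^4).\]
With rational coefficients, $\Delta_Y-\varpi$ comes from $G\times G$. Hence a non-zero multiple of $\zeta$ comes from $GD^{11}(Y^4)$, and $z_q-\zeta$ is decomposable. By the claim, $\zeta$ is not algebraically trivial. Its cohomology class has degree $22$ and lies in $H^5(Y,\QQ)^{\otimes4}$, which is concentrated in degree $20$. So $\zeta$ is homologically trivial. As the cohomology of $Y^4$ is torsion free, this settles the case $m=4$. For $m>4$, take $\zeta\times h^5\times\dots\times h^5$, which pushes forward to $10^{m-4}\zeta$.
\end{proof}

\end{document}
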